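\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vol}{\mathrm{Vol}}

\begin{document}

\title[Volume bounds of bounded ratio]{Combinatorial volume bounds of bounded ratio for non--obtuse hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give upper and lower bounds for the volume of an arbitrary non--obtuse hyperbolic polyhedron that are read off from its labeled $1$--skeleton and differ by a factor of at most $56$, however small the volume and however large the number of faces. The factor can be brought arbitrarily close to $1$ by using the volumes of polyhedra with a bounded number of faces. The bounds come from cutting and drilling inequalities, among them a two--sided form of the Agol--Storm--Thurston inequality that holds for all non--obtuse angles.
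\end{abstract}

\maketitle

\section{Introduction}

A non--obtuse hyperbolic polyhedron of finite volume is determined by its $1$--skeleton and its dihedral angles \cite{andreev}, and one would like to see its volume in these data. Closed formulas exist only for special types, such as tetrahedra \cite{ushijima} and Lambert cubes \cite{kellerhals}. In general one asks for what Lackenby's theorem \cite{lackenby} provides for alternating links: a combinatorial quantity that agrees with the volume up to a universal factor.

Atkinson obtained such bounds for right--angled polyhedra \cite{at1}; see \cite{abev,ev} for later refinements. In \cite{at2} he extended his estimates to non--obtuse polyhedra by decomposing them into atoroidal pieces and prism regions. Belletti \cite{belletti} found the supremum of the volume over all angles for each combinatorial type. The ratio of the upper to the lower bound in these works is not bounded on the class of non--obtuse polyhedra. The difficulty is collapse: as angles approach $\pi/2$, arbitrarily large parts of a polyhedron can have arbitrarily small volume. The lower bound of \cite{at2} does not see these parts, and it omits some prism regions even for Coxeter polyhedra.

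We give bounds of bounded ratio for all non--obtuse polyhedra. To state them, let $K$ be the triangulation of $S^2$ dual to a polyhedron $\PP$, with its edges labeled by the dihedral angles. A degree $4$ ideal vertex of $\PP$ is first replaced by an edge of angle $0$, in either direction. Volume is additive under cutting along separating $3$--cycles of $K$. Call $K$ \emph{reduced} if it has no such cycle and is neither a tetrahedron nor an octahedron.

Let $K$ be reduced, and let $T,B$ be non--adjacent vertices with at least two common neighbors. The paths of length two from $T$ to $B$ divide the sphere into \emph{sectors}, each bounded by a $4$--cycle $TxBx'$. A sector is \emph{thin} if it consists of the two triangles $Txx'$ and $Bxx'$, and \emph{thick} otherwise. If there are $p$ thin and $q$ thick sectors, the \emph{weight} of $\{T,B\}$ is $p+2q$. We use the following terms.
\begin{itemize}
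\item An \emph{axis} is a pair of weight at least $5$.
\item A \emph{rung} is a thin sector of an axis.
\item A \emph{neck} is a $4$--cycle both of whose pairs of opposite vertices are axes.
\end{itemize}
Suppose that $K$ has $N$ triangles and $\rho$ rungs, and that $h$ thick sectors of axes are not bounded by necks. Put
$$G(K)=N-2\rho+4h .$$
Axes correspond to the prism regions of \cite{at2}, necks to places where two such regions meet crosswise, and $G$ measures the atoroidal part.

To a rung or neck with boundary $TxBx'$ we attach the truncated tetrahedron with faces $T,x,B,x'$. It keeps the four angles of the boundary and has angle $0$ on $TB$. Its angle $\gamma$ on $xx'$ is the label of that edge for a rung, and $0$ for a neck. Let $\Delta$ be its volume, and let $V_8\approx 3.66386$ be the volume of the regular ideal octahedron. Our main result is the following.

\begin{theorem}\label{main}
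Let $\PP$ be a non--obtuse hyperbolic polyhedron whose dual triangulation $K$ is reduced. Then
$$\frac{3V_8}{224}\,G(K)+\frac15\sum_{\text{rungs}}\Delta+\frac1{25}\sum_{\text{necks}}\Delta\ \le\ \vol(\PP)\ \le\ \frac{3V_8}{4}\,G(K)+\sum_{\text{rungs}}\Delta+\sum_{\text{necks}}\Delta .$$
\end{theorem}

For an arbitrary $\PP$, cut along all separating $3$--cycles. Let $\EE(\PP)$ be the sum of the upper bound above over the reduced pieces, plus the volumes of the remaining pieces. These are tetrahedra and cubes, whose volumes are given by \cite{ushijima} and by \eqref{cube} below.

\begin{corollary}\label{all}
Every non--obtuse hyperbolic polyhedron of finite volume satisfies
$$\tfrac1{56}\,\EE(\PP)\le\vol(\PP)\le\EE(\PP).$$
\end{corollary}

The terms $\Delta$ can be replaced by an elementary expression.

\begin{theorem}\label{elem}
Let $w$ be the larger of the cosines of the angles on $Tx$ and $Bx$, define $w'$ likewise for $x'$, and choose the notation so that $w\le w'$. Then $\Delta$ lies between two universal positive multiples of
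$$w\log\Bigl(1+\frac{w'}{w}\Bigr)+\int_\gamma^{\pi/2}\log\left|\frac{\sin u+w'}{\sin u-w'}\right|du ,$$
where the first term is $0$ if $w=0$. For a neck this is comparable to $w'\log(2/w')$.
\end{theorem}

The proofs depend on knowing what happens to volume when a polyhedron is cut in two. A cycle of $K$ is \emph{induced} if no edge joins two of its non--consecutive vertices. Cutting $\PP$ along such a cycle and closing each side with a new right--angled face gives polyhedra $\PP_1$ and $\PP_2$. If one of them degenerates, its volume is understood as a limit.

\begin{theorem}\label{cut}
If a non--obtuse hyperbolic polyhedron $\PP$ is cut along an induced cycle of length $k\ge4$, then
$$0\le\vol(\PP)-\vol(\PP_1)-\vol(\PP_2)\le 46(k-3).$$
\end{theorem}

For Coxeter polyhedra the first inequality comes from the theorem of Agol, Storm and W.~Thurston \cite{ast}, and it is used in that form in \cite{at2,inoue}. That argument needs a manifold cover and the Ricci flow. Ours needs neither. The second inequality allows us to make the two bounds as close as we please.

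\begin{theorem}\label{local}
For every $\varepsilon>0$ there is an integer $r$ with the following property. From any triangulation $K$ one can construct triangulations $K_1,\dots,K_s$ with at most $r$ vertices, together with weights $\lambda_i>0$. Each edge of $K_i$ is either a copy of an edge of $K$ or carries a fixed label $0$ or $\pi/2$. For every non--obtuse hyperbolic polyhedron $\PP$ dual to $K$, the volumes $V(K_i)$ determined by the inherited labels satisfy
$$\Bigl|\vol(\PP)-\sum_i\lambda_iV(K_i)\Bigr|\le\varepsilon\cdot\vol(\PP).$$
\end{theorem}

The error is relative, and the construction does not depend on the angles. So volume is a local function of the labeled $1$--skeleton, uniformly through collapse.

Our main technique is to write the volume as the minimum of a convex function of the distances from one face to the others. Variational principles of this kind are due to Colin de Verdi\`ere \cite{cdv} and Rivin \cite{rivin}, and the underlying monotonicity goes back to Thurston \cite{thurston}; see also \cite{chowluo}. We prove the version we need. Setting a distance equal to zero drills out the common perpendicular of two faces and gives an upper bound. Drilling along an axis loses only a bounded factor, and drilling along all axes leaves tetrahedra and atoroidal pieces. To the latter we apply the bounds of \cite{at1}. Drilling a prism into cubes adapts the decomposition of prisms in \cite{at2}, and estimating volume by flips follows Sleator, Tarjan and W.~Thurston \cite{stt}.

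Section~\ref{S:poly} recalls Andreev's theorem, and Section~\ref{S:def} sets up the variational principle. Section~\ref{S:cut} proves the cutting and drilling inequalities. The combinatorial decomposition is in Section~\ref{S:dec}. Theorems \ref{main}, \ref{elem} and \ref{local} are proved in Sections \ref{S:bounds}, \ref{S:tet} and \ref{S:local}. Section~\ref{S:sum} contains a summary and examples.

\section{Polyhedra and Andreev's theorem}\label{S:poly}

Throughout, $K$ is a simplicial triangulation of $S^2$ and $N(K)$ is its number of triangles. A \emph{labeling} is a function $\Theta$ from the edges of $K$ to $[0,\pi/2]$. A $3$--cycle is \emph{separating} if it does not bound a triangle. A \emph{chord} of a cycle is an edge joining two non--consecutive vertices of it.

We work in the hyperboloid model $\HH^3\subset\RR^{3,1}$. A \emph{realization} of $(K,\Theta)$ assigns a unit spacelike vector $n_x$ to each vertex $x$. We require $\langle n_x,n_y\rangle=-\cos\Theta(xy)$ on edges and $\langle n_x,n_y\rangle\le-1$ for other pairs. We also require that the $n_x$ span a convex cone $C$ that meets $\HH^3$ and whose boundary is triangulated by $K$. The associated polyhedron is
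$$\PP=\{p\in\HH^3\cap C:\ \langle p,n_x\rangle\le0\text{ for all }x\}.$$
The condition $p\in C$ truncates each hyperideal vertex by its polar plane. Every non--obtuse polyhedron of finite volume arises in this way.

We use the following standard form of the Andreev--Thurston theorem \cite{andreev,thurston,bowers}. For the statements about volume, which include Schl\"afli's formula, see also \cite{rivincont}.

\begin{theorem}\label{and}
Let $K$ have at least five vertices. Suppose that every separating $3$--cycle has label sum less than $\pi$, and that every $4$--cycle with vertices on both sides has label sum less than $2\pi$. If $K$ has five vertices, suppose also that all labels are acute. Then $(K,\Theta)$ has a realization, unique up to isometry.

The realization and its volume depend continuously on $\Theta$ among realizable labelings, and the volume is nonincreasing in each label. Unless some $4$--cycle has all labels $\pi/2$, the facets of $C$ are triangles and non--adjacent faces of $\PP$ lie in ultraparallel planes.
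\end{theorem}

Call $\Theta$ \emph{admissible} if every separating $3$--cycle has label sum at most $\pi$. Call it \emph{strict} if these sums are less than $\pi$ and all labels are less than $\pi/2$. When $K$ is a tetrahedron we impose the condition on the sum for some one triangle instead. Strict labelings are realizable. For the tetrahedron this is because the Gram determinant is negative, as in \eqref{det} below. For admissible $\Theta$ define
$$V(K)=V(K,\Theta)=\lim_{s\to0^+}\vol\bigl(K,(1-s)\Theta\bigr).$$
This is nonincreasing in each label, and it equals the volume whenever $\Theta$ is realizable.

\begin{remark}\label{limit}
Our inequalities compare values of $V$ on triangulations whose labels are inherited from $\Theta$ or are fixed at $0$ or $\pi/2$. It suffices to prove them for strict $\Theta$. Indeed, apply them to $(1-s)\Theta$. By monotonicity, each term lies between its value at $\Theta$ and its value with all of its labels multiplied by $1-s$. Hence it converges to the former as $s\to0$.
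\end{remark}

\begin{lemma}\label{subdiv}
If $C$ is subdivided into cones spanned by subsets of the $n_x$, then $\PP$ is subdivided into the polyhedra associated with these subsets. In particular, $V$ is additive under cutting $K$ along a separating $3$--cycle.
\end{lemma}

\begin{proof}
Distinct vectors $n_x$ have nonpositive products. So if $p$ lies in the cone of a subset not containing $n_x$, the inequality $\langle p,n_x\rangle\le0$ is automatic. A separating $3$--cycle spans a hyperplane that cuts $C$ into two such cones.
\end{proof}

\section{Deformations of tetrahedra and volume change}\label{S:def}

Let $\Theta$ be strict, and fix a \emph{base} vertex $T$. A vertex $x\neq T$ is \emph{free} if it is not adjacent to $T$. Give each free vertex a variable $d_x\ge0$. Put $c_x=\cosh d_x$ if $x$ is free and $c_x=\cos\Theta(Tx)$ otherwise, and put $a_{xy}=\cos\Theta(xy)$.

For a triangle $\tau=xyz$ not containing $T$, let $M$ be the symmetric matrix indexed by $T,x,y,z$ with unit diagonal, $M_{Tu}=-c_u$ and $M_{uv}=-a_{uv}$. Let $M_\tau$ be its block indexed by $x,y,z$. Then
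\begin{equation}\label{det}
\det M=\det M_\tau-\sum_{u,v\in\tau}c_uc_v(\operatorname{adj}M_\tau)_{uv},
\end{equation}
and all entries of $\operatorname{adj}M_\tau$ are nonnegative. If $x$ is free, then $\det M\le\det M_\tau-(1-a_{yz}^2)<0$. When the $d_x$ are the actual distances between faces, $M$ has signature $(3,1)$. By continuity it has this signature for all $d$.

So $M$ is the Gram matrix of a basis of $\RR^{3,1}$, which defines a polyhedron as in Section~\ref{S:poly}. We call it the \emph{cell} of $\tau$ and denote its volume by $V_\tau(d)$. For each free $x\in\tau$ with $d_x>0$, the common perpendicular of the planes $T$ and $x$ is an edge of the cell, of length $d_x$. Writing $M^{-1}=(m^{uv})$, the dihedral angle $\theta_x$ along this edge is given by
\begin{equation}\label{theta}
\cos\theta_x=-m^{yz}/\sqrt{m^{yy}m^{zz}} .
\end{equation}
All other dihedral angles of the cell are labels or right angles. Define
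$$S_\tau(d)=V_\tau(d)+\frac12\sum_{x\in\tau\text{ free}}\theta_xd_x .$$
This function is continuous on the closed orthant, and Schl\"afli's formula gives $\partial S_\tau/\partial d_x=\theta_x/2$.

\begin{lemma}\label{convex}
The function $S_\tau$ is convex and nondecreasing in each variable.
\end{lemma}

\begin{proof}
Let $D=-\det M$ and $s_x=\sinh d_x$. For free $x$, Jacobi's identity for the minors of an inverse matrix gives
$$m^{yy}m^{zz}-(m^{yz})^2=\frac{s_x^2}{D},\qquad m^{xy}m^{zz}-m^{xz}m^{yz}=-\frac{a_{xy}+c_xc_y}{D}.$$
Differentiate \eqref{theta} using $d(M^{-1})=-M^{-1}(dM)M^{-1}$ and substitute these identities. The result is
$$\sqrt D\,\frac{\partial\theta_x}{\partial d_x}=\kappa_{xy}(a_{xy}+c_xc_y)+\kappa_{xz}(a_{xz}+c_xc_z),\qquad \sqrt D\,\frac{\partial\theta_x}{\partial d_y}=-\kappa_{xy}s_xs_y ,$$
the second for free $y$, where
$$\kappa_{xy}=-\frac{m^{Tz}}{m^{zz}}=\frac{(1-a_{xy}^2)c_z+(c_x+a_{xy}c_y)a_{xz}+(c_y+a_{xy}c_x)a_{yz}}{c_x^2+c_y^2+a_{xy}^2+2a_{xy}c_xc_y-1}\ge0 .$$
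So the Hessian of $S_\tau$, evaluated on a vector $\xi$, is a nonnegative combination of the forms
$$(a_{xy}+c_xc_y)(\xi_x^2+\xi_y^2)-2s_xs_y\xi_x\xi_y ,$$
with $\xi_y=0$ when $y$ is not free. These forms are nonnegative because $c_xc_y\ge s_xs_y$. Monotonicity follows from $\theta_x\ge0$.
\end{proof}

\begin{proposition}\label{var}
The volume $V(K)$ is the minimum of
$$\mathcal S(d)=\sum_{\tau\not\ni T}S_\tau(d)-\pi\sum_{x\text{ free}}d_x .$$
The minimum is attained at the actual distances $d^*$ between the face $T$ and the other faces.
\end{proposition}

\begin{proof}
Subdivide $C$ by coning from $n_T$. By Lemma~\ref{subdiv}, the polyhedron is the union of its cells at $d^*$. For free $x$, the cone spanned by $n_T$ and $n_x$ passes through the interior of $C$, so the angles $\theta_x$ around it add up to $2\pi$. Hence $\mathcal S(d^*)=\sum V_\tau(d^*)=V(K)$, and $d^*$ is a critical point of the convex function $\mathcal S$.
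\end{proof}

\section{Cutting and drilling}\label{S:cut}

Let $\Sigma$ be a disk in $K$ bounded by a cycle through $T$ of length at least $4$. Let $X$ consist of the vertices of this cycle other than $T$ and its two neighbors on the cycle, and assume that all vertices of $X$ are free. We close $\Sigma$ up to a sphere in two ways.
\begin{itemize}
\item $\Sigma^0$ is obtained by joining $T$ to each vertex of $X$ by a new edge labeled $0$.
\item If no chord of $\partial\Sigma$ lies in $\Sigma$, then $\Sigma^Q$ is obtained by coning $\partial\Sigma$ to a new vertex $Q$, with all new edges labeled $\pi/2$.
\end{itemize}
Both are admissible. For strict $\Theta$, the first is strict and the second satisfies the hypotheses of Theorem~\ref{and}. Define
$$g_\Sigma(d_X)=\inf\Bigl(\sum_{\tau\subset\Sigma,\ \tau\not\ni T}S_\tau(d)-\pi\sum_xd_x\Bigr),$$
where $x$ runs over the free interior vertices of $\Sigma$ and the infimum is over their variables. If $K$ is the union of disks $\Sigma_j$ with disjoint interiors and the same set $X$, then Proposition~\ref{var} reads
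\begin{equation}\label{glue}
V(K)=\min_{d_X}\Bigl(\sum_jg_{\Sigma_j}(d_X)-\pi\sum_{x\in X}d_x\Bigr).
\end{equation}

\begin{lemma}\label{g}
The function $g_\Sigma$ is nondecreasing, and $g_\Sigma(0)=V(\Sigma^0)$. When $\Sigma^Q$ is defined,
$$\min_{d_X}\Bigl(g_\Sigma(d_X)-\frac\pi2\sum_{x\in X}d_x\Bigr)=V(\Sigma^Q).$$
\end{lemma}

\begin{proof}
Monotonicity comes from Lemma~\ref{convex}. The cells of $\Sigma^0$ are those of $\Sigma$ with $c_x=1$ for $x\in X$, so the value at $0$ is given by Proposition~\ref{var}.

Now realize $\Sigma^Q$ and subdivide it from $T$. Besides the cells of $\Sigma$, there is one cell for each triangle $Qxy$ not containing $T$. Since $n_Q$ is orthogonal to $n_T$, $n_x$ and $n_y$, this cell has volume zero and its angles $\theta$ are right angles. Each $x\in X$ lies in two such cells. So the cells of $\Sigma$ have total angle $\pi$ at each $x\in X$, and total angle $2\pi$ at each free interior vertex. Thus the actual distances are a critical point of the convex function being minimized, and its value there is $\sum V_\tau=V(\Sigma^Q)$.
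\end{proof}

\subsection{Drilling}
Let $T$ and $B$ be non--adjacent. A \emph{sector} is now any disk bounded by a cycle $TxBx'$, so that $X=\{B\}$. It is \emph{thin} if it consists of two triangles, and \emph{thick} if it does not contain an edge $xx'$. In a reduced triangulation this agrees with the introduction.

Define $\Delta(\Sigma)$ as in the introduction, with $\gamma=\Theta(xx')$ for a thin sector and $\gamma=0$ for a thick one. By monotonicity $\Delta\le V_8$, the value when all six labels vanish. For a thin sector we have $V(\Sigma^0)=\Delta(\Sigma)$, and we set $V(\Sigma^Q)=0$.

For a thin sector, $g_\Sigma$ is a single function $S_\tau(t)$ of $t=d_B$. Its angle $\theta(t)$ is nondecreasing by Lemma~\ref{convex}, and it tends to $\pi-\gamma$ as $t\to\infty$ by \eqref{theta}. The tangent line at $t'$ gives $S_\tau(t)\ge V_\tau(t')+\theta(t')t/2$. Letting $t'\to\infty$, we obtain the first of the inequalities
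\begin{equation}\label{thin}
\frac{\pi-\gamma}{2}\,t\le g_\Sigma(t)\le\Delta(\Sigma)+\frac{\pi-\gamma}{2}\,t .
\end{equation}
The second holds because $\theta\le\pi-\gamma$.

\begin{lemma}\label{caps}
Every thin or thick sector satisfies $V(\Sigma^Q)\le V(\Sigma^0)\le V(\Sigma^Q)+\Delta(\Sigma)$.
\end{lemma}

\begin{proof}
This is trivial for thin sectors. If $\Sigma$ is thick, apply \eqref{glue} to the sphere $\Sigma^0$, with $x,x'$ in the roles of $T,B$. There are two sectors: $\Sigma$ itself, and a thin one with $\gamma=0$. Now use \eqref{thin} and Lemma~\ref{g}.
\end{proof}

\begin{proposition}\label{drill}
Suppose that $K$ is divided into thin and thick sectors $\Sigma_j$ between $T$ and $B$. Then
$$V(K)\le\sum_jV(\Sigma_j^0).$$
Put $\omega_j=1$ for a thin sector and $\omega_j=2$ for a thick one. For a thin sector with $\gamma=0$, either value may be used. If $\lambda\le1$ and $\lambda\sum\omega_j\ge4$, then
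$$V(K)\ \ge\ \sum_j\bigl[(1-\lambda)V(\Sigma_j^0)+\lambda V(\Sigma_j^Q)\bigr]\ \ge\ \sum_jV(\Sigma_j^0)-\lambda\sum_j\Delta(\Sigma_j).$$
\end{proposition}

\begin{proof}
For the upper bound, take $t=0$ in \eqref{glue}. By Lemma~\ref{g} and \eqref{thin}, for all $t\ge0$,
$$g_{\Sigma_j}(t)\ge V(\Sigma_j^0)\qquad\text{and}\qquad g_{\Sigma_j}(t)\ge V(\Sigma_j^Q)+\frac{\pi\omega_j}{4}\,t .$$
Combine these with coefficients $1-\lambda$ and $\lambda$, sum over $j$, and use \eqref{glue}. The last inequality follows from Lemma~\ref{caps}.
\end{proof}

A cube has four thin sectors between two opposite faces. So for strict labels, \eqref{glue} gives
\begin{equation}\label{cube}
V=\min_{t\ge0}\Bigl(\sum_{j=1}^4\Bigl(\Delta(\Sigma_j)+\frac12\int_0^t\theta_j\Bigr)-\pi t\Bigr),
\end{equation}
with $\theta_j$ as in \eqref{theta}.

\subsection{Cutting}
Let $Q$ be a vertex of an admissibly labeled triangulation $L$. Suppose that its link is an induced cycle of length $k\ge4$ and that its edges are labeled $\pi/2$. For non--consecutive vertices $x,y$ of the link, form $L_{xy}$ as follows. Remove the star of $Q$ and insert an edge $xy$ labeled $0$. Then cone off with right angles each of the two resulting polygons that is not a triangle.

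\begin{lemma}\label{split}
For some $x,y$ we have $V(L_{xy})\le V(L)+6\pi$.
\end{lemma}

\begin{proof}
There are finitely many choices of $x,y$. So, as in Remark~\ref{limit}, we may assume that the labels away from $Q$ are acute and that separating $3$--cycles have sum less than $\pi$. Then $L$ is realized. The face $Q$ is a $k$--gon with finite or ideal vertices, of area at most $(k-2)\pi$.

Suppose that all non--consecutive sides of this face were at distance at least $6$. Then each side would contain a point at distance at least $3$ from all other sides. The half--disks of radius $3/2$ about these $k$ points would be disjoint and contained in the face. Each has area $\pi(\cosh\frac32-1)>\pi$, which is impossible. So some non--consecutive $x,y$ are at distance $t<6$. This persists if the labels at $Q$ are decreased slightly, which makes the labeling strict.

Take $x$ as the base vertex. Let $L'$ be obtained by inserting $xy$ and coning off both polygons, with labels inherited from $Q$. The triangles of $L'$ and of $L$ that avoid $x$ correspond. The function $\mathcal S$ of $L'$ is that of $L$ with $d_y$ set equal to $0$. Since each $S_\tau$ is nondecreasing, Proposition~\ref{var} gives $V(L')\le V(L)+\pi t$.

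Finally, let the labels at $Q$ return to $\pi/2$. Deleting a cone vertex of degree $3$ does not increase $V$, by Lemma~\ref{subdiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cut}]
We prove the theorem for $V$ and all admissible labelings. Let $\Sigma_1,\Sigma_2$ be the two sides of the cycle, and take $T$ on the cycle. By \eqref{glue} and Lemma~\ref{g},
$$V(\Sigma_1^Q)+V(\Sigma_2^Q)\le V(K)\le V(\Sigma_1^0)+V(\Sigma_2^0).$$
It remains to show that $V(\Sigma^0)\le V(\Sigma^Q)+23(k-3)$ for each side $\Sigma$.

For a triangulation $\sigma$ of a $k$--gon by diagonals labeled $0$, let $\Sigma^\sigma$ be the sphere obtained by gluing it to $\Sigma$. Applying Lemma~\ref{split} $k-3$ times produces a $\sigma$ with $V(\Sigma^\sigma)\le V(\Sigma^Q)+6\pi(k-3)$.

Suppose that $\sigma'$ is obtained from $\sigma$ by flipping one diagonal. The two triangles on that diagonal form a thin sector of $\Sigma^\sigma$, and their complement is a thick one. So Proposition~\ref{drill} gives $V(\Sigma^\sigma)\le V(\Sigma^{\sigma'})+V_8$, and the same holds with $\sigma$ and $\sigma'$ exchanged. At most $k-3$ flips turn $\sigma$ into the fan at $T$, which gives $\Sigma^0$. Since $6\pi+V_8<23$, the proof is complete.
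\end{proof}

\section{A decomposition of reduced triangulations}\label{S:dec}

In this section $K$ is reduced. Then every vertex has degree at least $4$ and its link is an induced cycle. An axis has at least three sectors, and its thick sectors are bounded by induced cycles.

\begin{lemma}\label{four}
A vertex of degree $4$ belongs to no axis. If two vertices of degree $4$ are common neighbors of a non--adjacent pair, then that pair is an axis. If $K$ has no axis, then vertices of degree $4$ are pairwise non--adjacent and $N(K)\ge14$.
\end{lemma}

\begin{proof}
Consider a pair containing a vertex of degree $4$. If it had four common neighbors, $K$ would be the octahedron. With three it has weight $1+1+2$, and with two it has weight at most $4$.

A common neighbor of degree $4$ lies between two thin sectors. Two such neighbors give at least three thin sectors, and exactly four distinct ones if they are non--adjacent. So the weight is at least $5$ unless there are exactly four sectors, all thin, in which case $K$ is the octahedron.

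Two adjacent vertices of degree $4$ are common neighbors of a non--adjacent pair. So if there is no axis, the number $m$ of such vertices satisfies $4m\le N$. There are $N/2+2$ vertices in all, and $\sum(6-\deg)=12$ gives $m+N/2+2\ge12$. Hence $N\ge14$.
\end{proof}

\begin{lemma}\label{sectors}
Let $\{T,B\}$ be an axis with thick sectors $\Sigma_j$, bounded by cycles $Tx_jBx_j'$, and let $K_j=\Sigma_j^Q$. Then each $K_j$ is reduced, and the following hold.
\begin{enumerate}
\item The other axes of $K$ are exactly the axes of the $K_j$, and each occurs in only one $K_j$.
\item These axes have the same sectors in $K$ and in $K_j$, apart from the sector containing $Q$. If $\{x_j,x_j'\}$ is an axis, then the complement of $\Sigma_j$ is one of its thick sectors in $K$, and this is replaced in $K_j$ by two rungs containing $Q$. For any other axis, the sector containing $Q$ stays thick and keeps its boundary.
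\item The necks of $K$ are the necks of the $K_j$, together with the cycles $\partial\Sigma_j$ for which $\{x_j,x_j'\}$ is an axis.
\item $G(K)=\sum_jG(K_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\partial\Sigma_j$ is induced, $K_j$ has no separating $3$--cycle. It is not the octahedron, because no interior vertex of $\Sigma_j$ is adjacent to both $T$ and $B$. In $K_j$ the pair $\{T,B\}$ has weight $4$, and $Q$ belongs to no axis. Now let $\{u,v\}\ne\{T,B\}$ be a non--adjacent pair in $K$.

Suppose first that $u$ and $v$ are both common neighbors of $T$ and $B$. Consider a side of the cycle $TuBv$ that is not a single sector of $\{T,B\}$. A common neighbor of $u,v$ inside it must lie on every path $TxB$ inside it. So either there is no such neighbor, or the side consists of two thin sectors of $\{T,B\}$. In both cases this side contributes $2$ to the weight of $\{u,v\}$. Therefore $\{u,v\}$ can be an axis only if one side is a single sector, that is, only if $\{u,v\}=\{x_j,x_j'\}$ for some $j$.

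In that case the other side cannot consist of two thin sectors, since $\{T,B\}$ has weight at least $5$. So it is a thick sector of $\{x_j,x_j'\}$, and no vertex outside $\Sigma_j$ is adjacent to both $x_j$ and $x_j'$. Replacing that side by the star of $Q$ does not change the weight.

In the remaining case, one of the two vertices, say $u$, is interior to some $\Sigma_j$. If $v\in\Sigma_j$, then the common neighbors and the thin sectors of $\{u,v\}$ lie in $\Sigma_j$, so they are the same in $K$ and $K_j$. If $v\notin\Sigma_j$, the common neighbors lie on $\partial\Sigma_j$. They include neither both of $T,B$ nor both of $x_j,x_j'$. So there are at most two of them, and $\{u,v\}$ is not an axis. This proves (1) and (2).

The common neighbors in $K$ of an axis of $K_j$ lie in $\Sigma_j$, and (3) follows. For (4), let $p$ be the number of thin sectors of $\{T,B\}$. Put $e_j=1$ if $\partial\Sigma_j$ is a neck and $e_j=0$ otherwise. Then
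$$N=2p+\sum_j(N_j-4),\qquad \rho=p+\sum_j(\rho_j-2e_j),\qquad h=\sum_j(h_j+1-e_j),$$
and substituting in $G=N-2\rho+4h$ gives (4).
\end{proof}

We record three consequences, each by induction on the number of axes.
\begin{itemize}
\item Distinct rungs share no triangle, so $N\ge2\rho$ and $G\ge4h$.
\item The graph whose nodes are the axes and whose edges are the necks is a forest.
\item $G=0$ only if $h=0$ and every triangle lies in a rung.
\end{itemize}

\section{The volume bounds}\label{S:bounds}

Drilling creates edges labeled $0$, and it is convenient to record them as vertices. A set of \emph{plugs} in a reduced $K$ is a set $\Pi$ of pairwise non--adjacent vertices of degree $4$. Each comes with a chosen pair of opposite neighbors, its \emph{diagonal}, which is required not to be an axis.

Form $K^\Pi$ by replacing the star of each plug with two triangles that meet along its diagonal, labeled $0$. By Lemma~\ref{four}, the link of a plug has no other chord in $K^\Pi$, so $K^\Pi$ is simplicial. Every separating $3$--cycle of $K^\Pi$ contains a diagonal. Hence any labeling of the remaining edges is admissible.

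\begin{lemma}\label{guts}
If $K$ is reduced and has no axis, then for any plugs and labels,
$$\frac{3V_8}{224}N(K)\le V(K^\Pi)\le\frac{3V_8}{4}N(K).$$
\end{lemma}

\begin{proof}
We use two results of \cite{at1}. An ideal right--angled polyhedron with $n$ vertices has volume at most $(n-4)V_8/2$. A right--angled polyhedron with $n_\infty$ ideal and $n_F$ finite vertices has volume at least $(4n_\infty+n_F-8)V_8/32$.

Setting all labels of $K^\Pi$ equal to $0$ gives an ideal right--angled polyhedron with one vertex for each edge. There are at most $3N/2$ edges, and the upper bound follows.

By Lemma~\ref{caps}, $V(K^\Pi)\ge V(K)$, where the edges at plugs are labeled $\pi/2$. Since $N\ge14$, it suffices to show that
\begin{equation}\label{atlow}
V(K)\ge(N(K)-8)V_8/32 .
\end{equation}
We use induction on $N$. Suppose that some $4$--cycle has at least two vertices on each side. Its opposite pairs have no further common neighbors, since otherwise one of them would have weight at least $5$. Cut along the cycle to obtain $K_1$ and $K_2$. Both are reduced and smaller than $K$. They have no axis: pairs containing an interior vertex keep their weight, and the opposite pairs of the cycle have weight $4$. Since $N(K_1)+N(K_2)=N(K)+8$, the inequality \eqref{atlow} follows from Theorem~\ref{cut} and induction.

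Otherwise every induced $4$--cycle is the link of a vertex. The dual of $K$ is neither the cube nor the pentagonal prism, which has an axis. By Andreev's theorem, in the form given by Erokhovets \cite{erok}, shrinking its $m$ quadrilateral faces to points gives a right--angled polyhedron $\mathcal R$ with $m$ ideal and $N-4m$ finite vertices.

Let $\Pi'$ consist of all vertices of degree $4$, with any diagonals. Then $\mathcal R$ realizes $K^{\Pi'}$ with all other labels $\pi/2$. The tetrahedron in Lemma~\ref{caps} has volume $0$ when its four boundary labels are $\pi/2$. This is the case $w'=0$ of Theorem~\ref{elem}, which is proved independently in Section~\ref{S:tet}. Hence $\vol(\mathcal R)=V(K,\pi/2)\le V(K,\Theta)$, and \eqref{atlow} follows.
\end{proof}

Theorem~\ref{main} is the case $\Pi=\emptyset$ of the next proposition. Let $S$ be the sum of $\Delta$ over the necks. Let $R$ be the sum of $\Delta$ over the rungs that contain no plug, plus one term for each plug that lies in a rung. That term is the volume $\Delta$ attached to the link of the plug, with $\gamma=0$.

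\begin{proposition}\label{plug}
For every reduced $K$, every set of plugs and all labels,
$$\frac{3V_8}{224}G+\frac R5+\frac S{25}\le V(K^\Pi)\le\frac{3V_8}{4}G+R+S .$$
\end{proposition}

\begin{proof}
We use induction on the number of axes. If there are none, this is Lemma~\ref{guts}.

Otherwise choose an axis $\{T,B\}$. It is not an edge of $K^\Pi$. Divide $K^\Pi$ into sectors using the common neighbors of $T$ and $B$ that are not plugs. A plug that is a common neighbor merges two thin sectors of $K$ into one thin sector with $\gamma=0$, to which we give $\omega=2$. Thus $\sum\omega_j\ge5$, and Proposition~\ref{drill} applies with $\lambda=4/5$. The thin sectors contribute their terms of $R$, with coefficient $1$ in the upper bound and $1/5$ in the lower bound.

Now consider a thick sector, with the triangulation $K_j$ of Lemma~\ref{sectors}. No plug lies on its boundary. Let $\Pi_j$ be the set of plugs in its interior. Then $\Pi_j\cup\{Q\}$ is a set of plugs of $K_j$, where $Q$ has diagonal $\{T,B\}$. In particular the sector is still thick in $K^\Pi$. Its two closures in Proposition~\ref{drill} are
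$$\Sigma_j^0=K_j^{\Pi_j\cup\{Q\}}\qquad\text{and}\qquad\Sigma_j^Q=K_j^{\Pi_j},$$
and the inductive hypothesis applies to both.

By Lemma~\ref{sectors}, the bounds for both closures contain $G(K_j)$ and all the terms of $R$ and $S$ that come from inside the sector. If $\partial\Sigma_j$ is a neck, then the sum $R$ for $\Sigma_j^0$ also contains the volume $\Delta$ of this neck. It has no other terms. Adding the upper bounds for the $\Sigma_j^0$ gives the upper bound for $K^\Pi$.

In the lower bound the two closures have coefficients $1/5$ and $4/5$. So the terms from inside the sector keep their coefficients, and a neck $\partial\Sigma_j$ receives the coefficient $\frac15\cdot\frac15$.
\end{proof}

Corollary~\ref{all} follows from Lemma~\ref{subdiv}, since $(3/4)/(3/224)=56$.

\section{On tetrahedra with a zero angle and their volumes}\label{S:tet}

We now prove Theorem~\ref{elem}. We write $\lesssim$ for an inequality up to a universal factor. By Remark~\ref{limit} and continuity of the stated expression, we may assume that $w>0$ and $\gamma>0$. Put
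$$O(w,\psi)=\frac14\int_\psi^{\pi/2}\log\left|\frac{\sin u+w}{\sin u-w}\right|du,\qquad \kappa=\frac{w'}w .$$
In the upper half--space, let $B$ and $T$ be the vertical planes over the lines $Y=0$ and $Y=1$. The faces $x$ and $x'$ are then hemispheres. The tetrahedron lies between the two planes $X=\text{const}$ through their centers.

\subsection{A special case}
Suppose that $x$ and $x'$ are orthogonal to $B$, and that their angles with $T$ have cosines $w$ and $w'$. They are then centered on $Y=0$ and have radii $1/w$ and $1/w'$. The vertical plane through the edge $xx'$ splits the tetrahedron in two. It divides $\gamma$ into angles $\psi\le\psi'$ with $\sin\psi'=\kappa\sin\psi$.

The edge $xx'$ lies on a semicircle of radius $\varrho=\sin\psi/w$. If $\varrho>1$ it ends on $T$ and has length $\operatorname{artanh}(1/\varrho)$. If $\varrho<1$ it ends on a truncation plane and has length $\operatorname{artanh}\varrho$. The piece containing $x$ has volume $0$ when $\psi=\pi/2$. So Schl\"afli's formula shows that its volume is $O(w,\psi)$. The volume of the tetrahedron in this special case is therefore
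\begin{equation}\label{special}
O(w,\psi)+O(w',\psi').
\end{equation}

\subsection{Lower bound}
Increase the two angles on $x$, and the larger of the two on $x'$, to $\pi/2$. By monotonicity and the limit $w\to0$ of \eqref{special}, we get $\Delta\ge O(w',\gamma)$.

Alternatively, increase the angles until $\gamma=\pi/2$, the cosines on $x$ are $w/2$ and $0$, and those on $x'$ are $w'/2$ and $0$. The vertices $Txx'$ and $Bxx'$ are then finite. The hemispheres have radii $b=2/w$ and $b'=2/w'$, with $b\ge b'\ge2$. They meet orthogonally, so the $X$--coordinates of their centers differ by at least $b$.

Put the center of $x$ at $X=0$. Over $[0,b]\times[0,1]$ the squared height of the hemispheres is at most $2b(b-X)+b'^2$. Hence
$$\Delta\ge\frac12\int_0^b\frac{dX}{2b(b-X)+b'^2}\ge\frac w8\log(1+\kappa).$$

\subsection{Upper bound}
Decrease the angles until both cosines on $x$ are $w$ and both on $x'$ are $w'$. The result is the double of the special case. So $\Delta\le2O(w,\psi)+2O(w',\psi')$, and we must bound this by a multiple of $w\log(1+\kappa)+O(w',\gamma)$.

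Write $w=\sin\epsilon$ and $w'=\sin\epsilon'$. For $u\in[0,\pi/2]$ we have $|\sin u-w|\gtrsim|u-\epsilon|$ if $w\le1/2$, and $|\sin u-w|\gtrsim|u-\epsilon|^2$ always. Therefore
\begin{equation}\label{integrand}
\log\left|\frac{\sin u+w}{\sin u-w}\right|\lesssim\log\Bigl(1+\frac{w}{|u-\epsilon|}\Bigr).
\end{equation}
Integrating, separately for $\psi\ge2\epsilon$ and $\psi<2\epsilon$, gives $O(w,\psi)\lesssim w\log\bigl(4/(w+\sin\psi)\bigr)$.

Put $\eta=w'+\sin(\gamma/2)$. Since $\psi'\ge\gamma/2$, we have $w+\sin\psi\ge\eta/\kappa$. Hence
$$O(w,\psi)\lesssim w\log\kappa+w\log(4/\eta).$$
If $\eta\ge1/4$, the last term is $\lesssim w\log(1+\kappa)$. If $\eta<1/4$, it is $\lesssim O(w',\gamma)$, because the integrand of $O(w',\gamma)$ is at least $2w'/u$ for $u>\epsilon'$.

Finally, $O(w',\psi')-O(w',\gamma)$ is an integral over $[\psi',\gamma]\subset[\gamma/2,\gamma]$, an interval of length $\psi\lesssim\gamma/\kappa$. We apply \eqref{integrand} with $w'$ in place of $w$. If $\gamma\ge4\epsilon'$, the integrand is $\lesssim w'/\gamma$, so the integral is $\lesssim w$. Otherwise $\psi\lesssim w$, and the integral is
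$$\lesssim\int_0^{\psi}\log(1+w'/v)\,dv\lesssim w\log(1+\kappa).$$

For a neck we have $\gamma=0$. The estimates above show that $O(w',0)$ is comparable to $w'\log(2/w')$, while $w\log(1+\kappa)\le w'$. This completes the proof of Theorem~\ref{elem}. \qed

\section{Bounds with ratio close to one}\label{S:local}

We first cut an arbitrary triangulation into bounded pieces along few edges. In this section a cut is made either along an induced cycle of length at least $4$, with right--angled cones added, or along a separating $3$--cycle.

\begin{lemma}\label{sep}
Let $r\ge 4000^2$. Any triangulation with $n$ vertices can be divided into triangulations with at most $r$ vertices by successive cuts of total length at most $4000\,n/\sqrt r$.
\end{lemma}

\begin{proof}
Put $\phi(n)=2000\max(0,2r^{-1/2}-n^{-1/2})$, so that $\phi\le1$. We show by induction that total length $n\phi(n)$ suffices. Let $n>r$.

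By Miller's theorem \cite{miller}, there is a simple cycle with at most $\sqrt{8n}$ vertices that has at most $2n/3$ vertices on each side. The faces of the subgraph induced by its vertices are disks. They have total perimeter at most $6\sqrt{8n}$ and contain at least $n/2$ vertices in their interiors. So some face $f$, with perimeter $k$ and $m\le2n/3$ interior vertices, satisfies $k\le34m/\sqrt n$.

All chords of $\partial f$ lie outside $f$. They divide the complement of $f$ into at most $k$ disks, bounded by induced cycles of total length at most $3k$. Cut off those disks that have interior vertices. The piece containing $f$ has at most $m+2k\le3n/4$ vertices. The other pieces have fewer than $n$ vertices each, and at most $n-m+3k$ in total. By induction, the total length needed is at most
$$3k+(m+2k)\phi(3n/4)+(n-m+3k)\phi(n)\le n\phi(n)+8k-m\bigl(\phi(n)-\phi(3n/4)\bigr).$$
This is at most $n\phi(n)$, because $\phi(n)-\phi(3n/4)\ge 272/\sqrt n$.
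\end{proof}

With Theorem~\ref{cut}, this determines the volume up to a small multiple of the number of faces. To obtain a relative error we first drill some of the axes, choosing them by Baker's shifting technique \cite{baker}.

\begin{proof}[Proof of Theorem~\ref{local}]
By Lemma~\ref{subdiv} we may assume that $K$ is reduced. Let $\EE$ be the upper bound in Theorem~\ref{main}, so that $\EE\le56V(K)$. Fix a large integer $m$, and choose a root in each tree of the forest of axes. For $0\le i<m$, let $\mathcal A_i$ consist of the axes of weight greater than $m$, together with the axes whose depth is congruent to $i$ modulo $m$.

Drill the axes of $\mathcal A_i$ one at a time, as in the proof of Proposition~\ref{plug}, always keeping the closures $\Sigma^0$. The result is a collection of tetrahedra and of triangulations $L^\Pi$, with each $L$ reduced and $\sum G(L)=G(K)$.

By Lemma~\ref{sectors}, drilling one axis changes neither the weight of another nor the numbers $\Delta$ of its sectors. So by Proposition~\ref{drill}, drilling an axis of weight $\omega$ increases the total volume by an amount between $0$ and $(4/\omega)\sum\Delta(\Sigma_j)$. The sum of $\Delta(\Sigma_j)$ over all sectors of all axes is at most
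$$\sum_{\text{rungs}}\Delta+2\sum_{\text{necks}}\Delta+V_8h\le2\EE .$$
Therefore the total increase, averaged over $i$, is at most $(4/m+1/m)\cdot2\EE\le560V(K)/m$.

Next we bound the size of each $L$. Its axes have weight at most $m$. They form trees of height less than $m$, so each tree has at most $m^m$ axes and at most $m^{m+1}$ rungs. Suppose that all thick sectors of the axes in one tree are bounded by necks. Then by Lemma~\ref{sectors} the rungs of that tree cover $L$. Consequently the number of trees is at most $\max(1,h(L))$, and
$$N(L)\le G(L)+2\rho(L)\le C_m\max(1,G(L)),\qquad C_m=1+2m^{m+1}.$$
The number of vertices of $L^\Pi$ is at most $N(L)$.

Take $r\ge\max(C_m,4000^2)$. Pieces with $G(L)=0$ already have at most $r$ vertices. Cut the others by Lemma~\ref{sep}. By Theorem~\ref{cut} and Lemma~\ref{subdiv}, this decreases the total volume by an amount between $0$ and $184000\,C_mG(K)/\sqrt r$. By Theorem~\ref{main}, $G(K)\le21V(K)$.

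Choose $m$ and then $r$ so that both errors are at most $\varepsilon V(K)$; they have opposite signs. List the pieces obtained for all $i$, each with weight $1/m$. No step of the construction used the labels.
\end{proof}

\section{Summary and examples}\label{S:sum}

To estimate the volume of a non--obtuse polyhedron, pass to the dual triangulation and cut along its separating $3$--cycles. Compute tetrahedral pieces from \cite{ushijima} and cubical pieces from \eqref{cube}. In every other piece, list the axes, rungs and necks, and apply Theorem~\ref{main}. The two resulting bounds differ by a factor of at most $56$. We do not expect this constant to be sharp, and we make no claim about polyhedra with obtuse angles.

As a first example, take the $n$--prism, $n\ge5$, with angle $\pi/2-\epsilon$ along the top face and right angles elsewhere. It has one axis and $n$ rungs, and $G=0$. By \eqref{special}, each rung has $\Delta=2O(\sin\epsilon,\pi/4)$. Proposition~\ref{drill} with $\lambda=4/n$ gives
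$$(n-4)\Delta\le\vol(\PP)\le n\Delta ,$$
and $\Delta\sim\epsilon\log(1+\sqrt2)$ as $\epsilon\to0$.

As a second example, glue two pentagonal prisms along a quadrilateral face with a quarter turn. The resulting combinatorial type has eight faces, two axes, six rungs and one neck, and again $G=0$. If all its angles are $\pi/2-\epsilon$ with $\epsilon$ small, the neck dominates and the volume is comparable to $\epsilon\log(1/\epsilon)$.

These two examples exhibit all possible rates of collapse for reduced triangulations. The collapse of prisms to polygons was studied from another point of view by Porti \cite{porti}.

\begin{corollary}
Let $K$ be reduced, fix a number $\epsilon_e>0$ for each edge $e$, and let $\PP_s$ have angles $\pi/2-s\epsilon_e$. As $s\to0$, the volume of $\PP_s$ is comparable to
\begin{enumerate}
\item $1$, if $G(K)>0$;
\item $s\log(1/s)$, if $G(K)=0$ and $K$ has a neck;
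\item $s$, if $G(K)=0$ and $K$ has no neck. In this case $\PP_s$ is a prism.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{elem}, the contribution of each rung is comparable to $s$, and that of each neck to $s\log(1/s)$. If $G=0$, then $K$ has an axis and $h=0$. If there is also no neck, all sectors of that axis are thin, so $\PP_s$ is a prism. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
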